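# A short proof that mixing times are robust on graphs roughly isometric to trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Roberts proved that, for bounded degree graphs roughly isometric to a tree, the mixing time is determined up to constants by the tree. We give a short, elementary proof of their theorem, including its non-reversible part. The proof estimates the defect in the triangle inequality for hitting times, then averages it over each of its two variables. We also show that the reversibility hypothesis in their statement about total variation mixing can be removed.

## 1. Introduction

Let $X$ be an irreducible Markov chain on a set $V$ of $n$ states, with transition matrix $P$ and stationary law $\pi$. All chains are *lazy*: $P(v,v)=1/2$ for every $v$. In particular $n\ge2$. The *graph* $G$ of $X$ joins distinct states $u,v$, written $u\sim v$, when $P(u,v)+P(v,u)>0$. Put $Q(u,v)=\pi(u)P(u,v)$. The chain is *$\varepsilon$-uniform* if $Q(u,v)\ge\varepsilon Q(x,y)$ whenever $u\sim v$ and $x\sim y$. Define

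$$t_{\rm mix}=\min\{k:\max_x\|P^k(x,\cdot)-\pi\|_{\rm TV}\le\tfrac14\},\qquad t_{\rm stop}=\max_x\inf_\sigma \mathbb E_x\sigma ,$$

where $\sigma$ ranges over randomized stopping times such that $X_\sigma$ has law $\pi$ under $\mathbb P_x$.

Graphs $G$ and $T$ are *$r$-roughly isometric*, written $G\simeq_rT$, if there is a relation $\leftrightarrow$ between their vertex sets in which every vertex has a partner and

$$r^{-1}\le \frac{1+d(x,y)}{1+d(a,b)}\le r\qquad\text{whenever }x\leftrightarrow a,\ y\leftrightarrow b .$$

Here $d$ is graph distance. We may assume that $r$ is an integer. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\varepsilon$, $r$ and a degree bound $\Delta$.

**Theorem A** (Addario-Berry and Roberts [1, Theorem 1.1]). *Let $X$ and $Y$ be $\varepsilon$-uniform chains on a graph $G$ and a tree $T$, respectively. Suppose that $G\simeq_rT$ and that both graphs have maximum degree at most $\Delta$. Then $t_{\rm stop}(X)\asymp t_{\rm stop}(Y)$. If the chains are reversible, then $t_{\rm mix}(X)\asymp t_{\rm mix}(Y)$.*

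### Previous results

Peres and Sousi [12] showed that on a weighted tree the mixing time is comparable to the maximal expected hitting time of a central vertex. They deduced robustness under bounded changes of the weights. Ding and Peres [7] showed that such robustness fails for general bounded degree graphs; see also Hermon and Kozma [8].

The only proof of Theorem A that I know is the original one. It bounds $t_{\rm stop}$ by the score of a two-player game on nested sets, constructs a strategy for that game on $G$, and compares the resulting sets with cuts of $T$. Together with the lower bound, this takes more than twenty intermediate statements [1, Sections 3–7]. It also uses Aldous's theorem [2] that $t_{\rm mix}$ and $t_{\rm stop}$ are comparable for reversible chains.

### What is new

Root $T$ at a *centroid* $\rho$, that is, a vertex such that every component of $T-\rho$ has at most $|T|/2$ vertices. Write $[a,b]$ for the vertex set of the path from $a$ to $b$, and $T_c=\{b:c\in[\rho,b]\}$ for the subtree at $c$. Set

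$$w(a,b)=\big|[\rho,a]\cap[\rho,b]\big|,\qquad W=\max_{a\in T}\sum_{b\in T}w(a,b)=\max_{a\in T}\sum_{c\in[\rho,a]}|T_c| .$$

**Theorem B.** *For $X$, $G$ and $T$ as in Theorem A, $t_{\rm stop}(X)\asymp W$. If $X$ is reversible, then $t_{\rm mix}(X)\asymp W$.*

Theorem A follows by applying Theorem B to $X$, and then to $Y$ with the identity relation on $T$.

The main contribution is the proof of Theorem B in Sections 2–4. Let $H$ denote expected hitting time and let $o\leftrightarrow\rho$. We show that

$$n+H(x,o)+H(o,y)-H(x,y)\asymp n\,w(a,b)\qquad(x\leftrightarrow a,\ y\leftrightarrow b).$$

Averaging over $y$ determines the hitting time of $o$, which bounds both mixing times from below. Averaging over $x$ bounds $t_{\rm stop}$ from above.

The proof uses no result of [1], [2] or [12]. In particular, it bypasses the general bottleneck bounds of [1], which we do not reprove. Beyond textbook facts it needs one classical inequality, (4) below, whose short proof is in the appendix.

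Section 5, which is not needed for Theorem A, removes the reversibility hypothesis. As far as I know, this extension is new.

## 2. Preliminaries

**Sizes.** Since $\pi(u)=2\sum_{v\sim u}Q(u,v)$, uniformity and the degree bound give

$$\pi(u)\asymp 1/n,\qquad Q(u,v)\asymp1/n,\qquad P(u,v)\asymp1\qquad(u\sim v).$$

Two partners of the same vertex are at distance less than $r$, so each vertex has between $1$ and $O(1)$ partners. A sum of nonnegative terms over $V$, or over $T$, therefore changes by at most a constant factor if we take it over all pairs $y\leftrightarrow b$ instead. In particular $|T|\asymp n$, and any $k$ vertices of $T$ have $\gtrsim k$ distinct partners.

**Energy.** Let $L=I-P$ and $\langle f,g\rangle=\sum_v\pi(v)f(v)g(v)$. Both marginals of $Q$ equal $\pi$. So, with or without reversibility,

$$\mathcal E(f):=\langle Lf,f\rangle=\tfrac12\sum_{u,v}Q(u,v)\big(f(u)-f(v)\big)^2 .$$

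**Hitting times.** Let $\tau_y$ and $\tau_B$ be the first times $k\ge0$ at which $X_k=y$ and $X_k\in B$. The function $H(x,y)=\mathbb E_x\tau_y$ satisfies the triangle inequality. Conditioning on the first step gives $LH(\cdot,y)=1$ away from $y$. Since $Lf$ always has $\pi$-mean zero,

$$LH(\cdot,y)=1-\mathbf 1_{\{y\}}/\pi(y). \tag{1}$$

Averaging (1) over $y$ gives zero, and the kernel of $L$ consists of the constants. This proves the *random target identity*:

$$\sum_y\pi(y)H(x,y)\ \text{ does not depend on }x. \tag{2}$$

Evaluating (1) at $y$ gives $\sum_uP(y,u)H(u,y)=1/\pi(y)-1\asymp n$. Thus $H(u,y)\lesssim n$ for $u\sim y$, and for all $x,y$,

$$H(x,y)\lesssim n\,d(x,y),\qquad \max_uH(u,y)\gtrsim n. \tag{3}$$

Finally, by a result of Lovász and Winkler [10] (see also [5] and the appendix), every finite irreducible chain satisfies

$$t_{\rm stop}\le\max_{x,y}\sum_u\pi(u)\big(H(x,y)-H(u,y)\big). \tag{4}$$

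## 3. Hitting times follow the tree

Throughout this section $x\leftrightarrow a$ and $y\leftrightarrow b$. Let $R=2r^2$, and let $B_z$ be the closed ball of radius $R$ about $z$ in $G$. A *walk* is a sequence $x_0,\dots,x_k$ with $k\ge1$ and $d(x_i,x_{i+1})\le1$ for each $i$.

The first lemma is a standard geometric fact, a version of which also appears in [1].

**Lemma 1.** *Let $c\in[a,b]$ and $z\leftrightarrow c$. Every walk from $x$ to $y$ has a step with both ends in $B_z$. In particular, $\tau_{B_z}\le\tau_y$ for the chain started at $x$.*

*Proof.* Choose partners $a_i$ of the $x_i$ with $a_0=a$ and $a_k=b$. Since $T$ is a tree, $c\in[a_i,a_{i+1}]$ for some $i$. For $j\in\{i,i+1\}$ we get

$$1+d(z,x_j)\le r\big(1+d(c,a_j)\big)\le r\big(1+d(a_i,a_{i+1})\big)\le 2r^2 .$$

The last assertion follows; if $x=y$, use the walk $x,x$. ∎

**Lemma 2.** *Let $c\in[a,b]$ and $z\leftrightarrow c$. Then $H(x,y)=H(x,z)+H(z,y)+O(n)$.*

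*Proof.* Start at $x$ and let $U$ be the first point of $B_z$ visited. Since $\tau_{B_z}\le\min(\tau_y,\tau_z)$, the strong Markov property gives

$$H(x,y)-H(x,z)=\mathbb E_x\big[H(U,y)-H(U,z)\big].$$

By (3), both $H(U,z)$ and $H(z,U)$ are $O(n)$. The triangle inequality then gives $H(U,y)=H(z,y)+O(n)$. ∎

Let $K(x,y)=H(x,y)+H(y,x)$ be the commute time. The next proof adapts the cutset argument of Nash-Williams [11].

**Lemma 3.** $\;n+K(x,y)\asymp n\big(1+d(a,b)\big)$.

*Proof.* The upper bound follows from (3). The lower bound is trivial if $x=y$, so assume $x\ne y$.

We use two estimates that hold for every $f:V\to\mathbb R$. Put $D_zf=\max_{v\in B_z}|f(v)-f(z)|$. Some edge inside $B_z$ carries an increment of $f$ of size at least $D_zf/R$, and each edge lies in $O(1)$ balls. Hence

$$\sum_z(D_zf)^2\lesssim n\,\mathcal E(f). \tag{5}$$

Next, suppose that every edge between a set $A$ and its complement lies inside $B_z$. Then

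$$|\langle Lf,\mathbf 1_A\rangle|=\Big|\sum_{u,v}Q(u,v)\big(\mathbf 1_A(v)-\mathbf 1_A(u)\big)\big(f(v)-f(z)\big)\Big|\lesssim \frac{D_zf}{n}. \tag{6}$$

The equality uses only $\sum_uQ(u,v)=\pi(v)$ and $Lf=L(f-f(z))$. The inequality holds because only edges inside $B_z$ contribute.

Now take $f=H(\cdot,y)-H(\cdot,x)$. By (1), $\langle Lf,g\rangle=g(x)-g(y)$ for every $g$. In particular $\mathcal E(f)=K(x,y)$.

Let $z$ be a partner of a vertex of $[a,b]$. Let $A$ be the set of vertices reachable from $x$ without using an edge inside $B_z$. Lemma 1 shows that $y\notin A$, so $\langle Lf,\mathbf 1_A\rangle=1$, and (6) gives $D_zf\gtrsim n$. There are $\gtrsim1+d(a,b)$ such vertices $z$, so (5) gives $K(x,y)\gtrsim n(1+d(a,b))$. ∎

## 4. Proof of Theorem B

Fix $o\leftrightarrow\rho$ and put

$$h=\max_xH(x,o),\qquad \Gamma(x,y)=H(x,o)+H(o,y)-H(x,y)\ge0 .$$

The use of a central vertex follows [12]. It is classical that $\pi(y)\Gamma(x,y)$ is the Green function of the chain killed at $o$ [3, Chapter 2], but we will not need this.

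**Step 1: $h\asymp W$.** Let $x\leftrightarrow a$ and $y\leftrightarrow b$. Let $c$ be the vertex common to $[a,\rho]$, $[\rho,b]$ and $[a,b]$, so that $w(a,b)=1+d(\rho,c)$. Choose $z\leftrightarrow c$ and split each of the three terms of $\Gamma(x,y)$ at $z$, using Lemma 2. The terms $H(x,z)$ and $H(z,y)$ cancel, leaving

$$\Gamma(x,y)=K(o,z)+O(n).$$

Since $\Gamma$ and $K$ are nonnegative, Lemma 3 gives

$$n+\Gamma(x,y)\asymp n+K(o,z)\asymp n\,w(a,b). \tag{7}$$

By (2), $\sum_y\pi(y)\Gamma(x,y)=H(x,o)$. Multiplying (7) by $\pi(y)\asymp1/n$ and summing over the pairs $y\leftrightarrow b$, we obtain

$$n+H(x,o)\asymp\sum_bw(a,b).$$

Maximizing over the pairs $x\leftrightarrow a$ gives $n+h\asymp W$. Since $h\gtrsim n$ by (3), we have $h\asymp W$.

**Step 2: $t_{\rm stop}\lesssim W$.** By the triangle inequality,

$$H(x,y)-H(u,y)\le H(x,o)+H(o,y)-H(u,y)\le h+\Gamma(u,y).$$

By (7) and the symmetry of $w$, we have $\sum_u\pi(u)\Gamma(u,y)\lesssim W$ for every $y$. Now apply (4).

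**Step 3: $t_{\rm stop}\gtrsim h$ and $t_{\rm mix}\gtrsim h$.** Choose $x$ with $H(x,o)=h$, and a partner $a$ of $x$. Since $\rho$ is a centroid, at least half of the vertices $b\in T$ satisfy $\rho\in[a,b]$. Their partners form a set $S$ with $\delta:=\pi(S)\gtrsim1$.

Let $\sigma$ be any randomized stopping time with $\mathbb P_x(X_\sigma\in S)\ge\delta/2$. By Lemma 1, $\mathbb P_x(\tau_{B_o}\le\sigma)\ge\delta/2$. From any point of $B_o$, the chain hits $o$ within $R$ steps with probability $\gtrsim1$. Hence $\eta:=\mathbb P_x(\tau_o\le\sigma+R)\gtrsim1$. The strong Markov property at $\sigma+R$ gives

$$h=\mathbb E_x\tau_o\le\mathbb E_x\sigma+R+(1-\eta)h,\qquad\text{so}\qquad h\lesssim1+\mathbb E_x\sigma .$$

We may take for $\sigma$ any stopping time such that $X_\sigma$ has law $\pi$. We may also take $\sigma=j\,t_{\rm mix}$ with $j=\lceil\log_2(2/\delta)\rceil$, since the total variation distance from $\pi$ at that time is at most $2^{-j}$ [9, Section 4.5]. Thus $h\lesssim1+t_{\rm stop}$ and $h\lesssim1+t_{\rm mix}$. Both times are at least $1/2$, because some state has stationary mass at most $1/2$, so the claim follows.

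**Step 4: $t_{\rm mix}\lesssim h$ if $X$ is reversible.** This is a variant of a standard argument; compare [9, Chapter 10]. Now $P$ is self-adjoint with spectrum in $[0,1]$. By Cauchy–Schwarz and the bound $(1-\lambda)\lambda^k\le1/k$ on $[0,1]$,

$$\langle Lf,g\rangle^2\le\mathcal E(f)\,\mathcal E(g),\qquad \|LP^k\|\le1/k\quad(k\ge1), \tag{8}$$

where $\|\cdot\|$ is the operator norm on $L^2(\pi)$.

Take $f=H(\cdot,o)$ and $g=P^k\mathbf 1_A$ for a set $A\subset V$. By (1),

$$\langle Lf,g\rangle=\pi(A)-P^k(o,A),\qquad \mathcal E(f)=\sum_u\pi(u)H(u,o)\le h .$$

Also $\mathcal E(g)\le\|LP^k\|$. So (8) gives $\|P^k(o,\cdot)-\pi\|_{\rm TV}\le\sqrt{h/k}$ for all $k\ge1$. Conditioning on $\tau_o$, we get for every $x$

$$\|P^{2k}(x,\cdot)-\pi\|_{\rm TV}\le\mathbb P_x(\tau_o>k)+\sup_{j\ge k}\|P^j(o,\cdot)-\pi\|_{\rm TV}\le \frac hk+\sqrt{\frac hk}.$$

This is less than $1/4$ for $k=\lceil25h\rceil$. Theorems B and A are proved. ∎

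## 5. An extension: reversibility is unnecessary

**Theorem C.** *The conclusions about $t_{\rm mix}$ in Theorems A and B hold without reversibility.*

For this extension only, we use the theorem of Crouzeix and Palencia [6]: for a bounded operator $M$ on a complex Hilbert space and a polynomial $p$,

$$\|p(M)\|\le(1+\sqrt2)\sup_{\|F\|=1}\big|p(\langle MF,F\rangle)\big| .$$

Bounding $\|LP^k\|$ through the numerical range in this way is a known technique for Ritt operators; see for example [4].

*Proof.* Reversibility was used only for (8). It suffices to prove both inequalities there up to constants, since Step 4 then works with $k$ a larger multiple of $h$.

Choose a partner $a_v\in T$ for each $v\in V$, and a partner $z_c\in V$ for each $c\in T$, with $z_\rho=o$. For $c\ne\rho$, let $c'$ be its parent and let $A_c=\{v:a_v\in T_c\}$. Telescoping along $[\rho,a_v]$ shows that every $g:V\to\mathbb R$ satisfies

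$$g=g(o)+\sum_{c\ne\rho}\big(g(z_c)-g(z_{c'})\big)\mathbf 1_{A_c}+\sum_{v}\big(g(v)-g(z_{a_v})\big)\mathbf 1_{\{v\}} .$$

The coefficients in the two sums have absolute value at most $D_{z_c}g$ and $D_vg$, respectively. If an edge $uv$ leaves $A_c$, then $c\in[a_u,a_v]$, so the edge lies inside $B_{z_c}$ by Lemma 1. An edge leaving $\{v\}$ lies inside $B_v$. Apply (6) to each term, then Cauchy–Schwarz and (5):

$$|\langle Lf,g\rangle|\lesssim\frac1n\sum_zD_zf\,D_zg\lesssim\sqrt{\mathcal E(f)\,\mathcal E(g)} . \tag{9}$$

This is the first inequality.

For the second, let $F=f+ig$ be a unit vector in complex $L^2(\pi)$, with $f,g$ real, and put $\zeta=\langle LF,F\rangle$. Then $s:=\operatorname{Re}\zeta=\mathcal E(f)+\mathcal E(g)$, and (9) gives $|\zeta|\lesssim s$.

By laziness, $I-2L=2P-I$ is a stochastic matrix preserving $\pi$, hence a contraction on $L^2(\pi)$. Thus $|1-2\zeta|\le1$, which rearranges to $|1-\zeta|^2\le1-s$. Therefore

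$$|\zeta(1-\zeta)^k|\lesssim s\,e^{-ks/2}\le1/k .$$

The Crouzeix–Palencia theorem with $M=L$ gives $\|LP^k\|\lesssim1/k$. ∎

## Appendix: proof of (4)

This is the local stopping rule of Lovász and Winkler. Let $t$ be the right side of (4), let $\Pi$ be the matrix with every row equal to $\pi$, and put

$$Z(x,y)=\pi(y)\sum_u\pi(u)\big(H(u,y)-H(x,y)\big).$$

Then $\Pi Z=0$ by definition, $LZ=I-\Pi$ by (1), and $Z\Pi=0$ by (2). So $(L+\Pi)(Z+\Pi)=I$. Multiplying these inverse matrices in the other order gives $ZL=I-\Pi$.

Fix $x$. The row vector $\nu=t\pi+Z(x,\cdot)$ is nonnegative, has total mass $t$, and satisfies $\nu-\nu P=\delta_x-\pi$. Run the chain from $x$. At each visit to a state $u$, including at time $0$, stop with probability $q_u=\pi(u)/(\nu(u)+\pi(u))>0$.

The matrix $P'(u,v)=(1-q_u)P(u,v)$ has row sums less than $1$, and $(\nu+\pi)(I-P')=\delta_x$. The vector of expected numbers of visits, including the final one, is therefore $\delta_x(I-P')^{-1}=\nu+\pi$. Hence the chain stops at $u$ with probability $q_u(\nu(u)+\pi(u))=\pi(u)$, and its expected number of steps is $\sum_u\nu(u)=t$. ∎
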